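\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry,enumerate,booktabs,mathpazo}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\WW}{\mathcal{W}}

\begin{document}

\title{A Gibbard--Satterthwaite theorem\\ for obvious manipulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a society chooses among three or more alternatives, many voting rules are not obviously manipulable by agents who know nothing about the other ballots. We ask which rules keep this property when agents see a poll in which at most $u$ ballots may be wrong. First, assuming only that the rule is onto, we show that either every election can be overturned by $u+1$ agents, or there is a status quo that wins every election that $u$ agents cannot overturn. In the second case we determine exactly which margins of victory are possible: they are those of pairwise referenda against the status quo. The proof rests on a Duggan--Schwartz theorem that requires only two singletons in the range. Second, we study three classes of rules. Among efficient rules satisfying standard conditions for large electorates, those that survive accurate polls are exactly those that never make anyone worse off than at a fixed status quo. Rules satisfying the majority criterion become obviously manipulable once fewer than half of the ballots are in doubt. A monotone tops-only rule that resists agents who see half of the other ballots is dictatorial, and this bound is sharp.
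\end{abstract}

\section{Introduction}

A voting rule turns the preferences that agents report into a collective choice, and one would like agents to have no reason to misreport. The theorem of \citet{gibbard} and \citet{satterthwaite} says that this is too much to ask. With at least three possible outcomes and unrestricted preferences, only dictatorships are strategy-proof. A common reply is that a manipulation may exist and yet be invisible to an agent who is unsure about the other ballots.

\citet{troyan} give this reply a precise form. They call a misreport an obvious manipulation if it improves the best or the worst outcome that the agent considers possible, and they call a mechanism not obviously manipulable (NOM) if it admits no such misreport. In voting, NOM is easy to satisfy. \citet{aziz} show that it holds for plurality, Borda and all Condorcet extensions, and \citet{ab} characterize the tops-only rules for which it holds. In these results, however, the agent considers \emph{every} profile of the other ballots possible. They do not tell us whether NOM offers a way around the Gibbard--Satterthwaite theorem when voters know something about the electorate.

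In this paper we answer that question. Each agent sees a poll listing the reports of the others, and knows that at most $u$ entries are wrong. A rule is \emph{$u$-NOM} if such an agent never has an obvious manipulation. With $n$ agents, the case $u=0$ is strategy-proofness and the case $u=n-1$ is NOM. A rule is \emph{strongly $u$-NOM} if the same holds when the agent also knows which $u$ entries are unreliable.

Our main result is stated in terms of the margin of victory, the least number of ballots that must be changed to alter the outcome. Theorem~\ref{thm:main} shows that an onto $u$-NOM rule is of one of two kinds. Either no election is ever won by a margin larger than $u+1$, or a single alternative, the status quo, wins every election whose margin exceeds $u$. In the second case the margin is the one obtained by holding a separate referendum between the status quo and each challenger. Every system of referenda can occur, and the bound $u+1$ cannot be lowered. No anonymity, neutrality, efficiency, monotonicity or tops-onlyness is assumed. Thus, if two different alternatives can win by more than $u+1$ votes, a poll with $u$ errors is already good enough for an obvious manipulation.

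We then turn to three classes of rules. The first consists of efficient rules for variable electorates that are anonymous, homogeneous and regular. Regularity is a mild condition. It holds for scoring rules and the usual Condorcet and runoff rules, and it follows from either participation or consistency. Theorem~\ref{thm:large} shows that such a rule resists polls with an arbitrarily small fraction of errors if and only if it always selects an alternative that everyone finds at least as good as a fixed status quo. In that case doubt about a \emph{single} ballot removes all obvious manipulations. The second class consists of the rules satisfying the majority criterion, for which the threshold is $u=n/2$ (Theorem~\ref{thm:majority}). The third is the class of tops-only rules. Theorem~\ref{thm:tops} characterizes the strongly $u$-NOM ones for every $u$; the main theorem of \citet{ab} is the case $u=n-1$. Theorem~\ref{thm:dictator} shows that a non-dictatorial monotone one exists if and only if $u\geq n/2$.

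The result closest to ours is the theorem of \citet{ds} on correspondences that neither optimists nor pessimists can manipulate. In the form given by \citet{taylor} and \citet{ianovski}, it says that if there are at least three alternatives and every singleton is a value of such a correspondence, then the top of some fixed agent is always chosen. We observe that a $u$-NOM rule generates such a correspondence. The range assumption cannot be imposed here, because it fails for precisely the rules we are looking for. We show that two singletons suffice for the conclusion we need (Proposition~\ref{prop:two}), and we analyze the case of one singleton separately.

Both of our informational assumptions have precedents. Sets of profiles close to a poll appear in the local dominance theory of \citet{meir}. Agents who see some ballots and not others appear in \citet{hartman}, who study manipulations that can never hurt. For that notion, \citet{yoshimura} proves that knowing $\lceil n/2\rceil$ ballots suffices to manipulate any anonymous, unanimous and monotone tops-only rule. Other models of partial information are studied by \citet{cwx} and \citet{reijngoud}. The permissiveness of NOM has also led to worst-case strategy-proofness \citep{ikeda} and to obvious manipulations by coalitions \citep{abf}. The latter paper obtains a coalitional veto condition for tops-only rules and impossibility results for tops-only and majority rules, which are counterparts of our Theorems~\ref{thm:majority}--\ref{thm:dictator} for joint deviations. It also describes contemporaneous work on housing markets in which agents know the reports of their own group. Our deviations are individual, and our main theorem covers all rules.

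Section~\ref{sec:prelim} sets out the model. Section~\ref{sec:main} contains the main theorem and Section~\ref{sec:applications} the three applications. Section~\ref{sec:final} closes with some remarks on the scope of the results.

\section{Preliminaries}\label{sec:prelim}

\subsection{Model}

There is a set of agents $N=\{1,\ldots,n\}$, with $n\geq2$, and a finite set $X$ of $m\geq3$ alternatives. Let $\PP$ be the set of strict preferences over $X$. For $P_i\in\PP$, we write $R_i$ for the associated weak preference and $t(P_i)$ for its top. The best and the worst elements of a nonempty set $Y\subseteq X$ are $B(P_i,Y)$ and $W(P_i,Y)$. Given a profile $P\in\PP^n$, let
\[
N_P(y,x)=\{i\in N: y\,P_i\,x\}.
\]
The distance $d(P,Q)$ between two profiles, or subprofiles, is the number of agents whose preferences differ.

A \emph{rule} is an onto function $f:\PP^n\to X$. It is \emph{strategy-proof} if $f(P)\,R_i\,f(P_i',P_{-i})$ for all $P$, $i$ and $P_i'$; we use the same term for functions that are not onto. It is \emph{dictatorial} if it always selects the top of a fixed agent, and \emph{efficient} if no alternative is ever preferred to $f(P)$ by all agents. It is \emph{tops-only} if it depends only on the agents' tops, \emph{anonymous} if it is invariant under permutations of the agents, and \emph{neutral} if it commutes with permutations of the alternatives. The \emph{margin} of $f$ at $P$ is
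\[
\mu(P)=\min\{d(P,Q): f(Q)\neq f(P)\}.
\]
A \emph{committee} is a nonempty family of nonempty coalitions that is closed under taking supersets. Its members are called \emph{winning}.

\subsection{Obvious manipulations}

Suppose that agent $i$ knows only that the reports of the others lie in a nonempty set $I\subseteq\PP^{n-1}$. The \emph{option set} of her report $P_i$ is
\[
O(P_i,I)=\{f(P_i,Q_{-i}):Q_{-i}\in I\}.
\]

\begin{definition}\label{def:obvious}
A report $P_i'$ is an \textbf{obvious manipulation} at $P_i$ given $I$ if
\[
W(P_i,O(P_i',I))\;P_i\;W(P_i,O(P_i,I))
\quad\text{or}\quad
B(P_i,O(P_i',I))\;P_i\;B(P_i,O(P_i,I)).
\]
\end{definition}

Either condition implies that $P_i'$ is profitable at some element of $I$. For $I=\PP^{n-1}$ this is the definition of \citet{troyan}.

\begin{definition}
Let $0\leq u\leq n-1$. A rule is \textbf{$u$-NOM} if no agent $i$ has an obvious manipulation given a set of the form
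\[
I^u(P_{-i})=\{Q_{-i}:d(Q_{-i},P_{-i})\leq u\}.
\]
It is \textbf{strongly $u$-NOM} if no agent $i$ has an obvious manipulation given a set of the form $\{Q_{-i}:Q_j=P_j\text{ for all }j\notin S\cup\{i\}\}$, where $S\subseteq N\setminus\{i\}$ and $|S|=u$.
\end{definition}

It is convenient to express these notions through correspondences. Call a map $\Phi$ from $\PP$ to nonempty subsets of $X$ \emph{truthful} if, for all $P_i,P_i'\in\PP$,
\[
W(P_i,\Phi(P_i))\;R_i\;W(P_i,\Phi(P_i'))
\quad\text{and}\quad
B(P_i,\Phi(P_i))\;R_i\;B(P_i,\Phi(P_i')).
\]
For a nonempty $K\subseteq N$, a correspondence $F$ from $\PP^K$ to nonempty subsets of $X$ is \emph{immune} if $P_i\mapsto F(P_i,P_{-i})$ is truthful for every $i\in K$ and every $P_{-i}$. We refer to the two displayed requirements as the worst-case and the best-case condition. For $S\subsetneq N$ and $K=N\setminus S$, define
\[
F^S(P_K)=\{f(P_K,Q_S):Q_S\in\PP^S\}.
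\]
Then $f$ is strongly $u$-NOM if and only if $F^S$ is immune whenever $|S|=u$.

\begin{remark}\label{rem:union}
A pointwise union of truthful maps is truthful, because the best (worst) element of a union is the best (worst) of the best (worst) elements of its parts. In particular, a union of strategy-proof functions is immune. Likewise, if an agent has no obvious manipulation given any of several sets $I$, she has none given their union. Hence strongly $u$-NOM implies $u$-NOM, and each of the two properties becomes weaker as $u$ grows.
\end{remark}

\section{Main theorem}\label{sec:main}

We begin with two quite different ways in which a rule can resist well-informed agents. The first is to be unstable.

\begin{example}\label{ex:sum}
Identify $X$ with the integers modulo $m$ and let $f(P)=\sum_i t(P_i)$.\footnote{A variant of this rule is used by \citet{yoshimura} for safe manipulations.} Any one agent can produce any outcome, so $F^S$ is constantly $X$ for $S\neq\emptyset$. The rule is strongly $1$-NOM, and its margin is always $1$.
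\end{example}

The second is to protect a status quo.

\begin{example}\label{ex:quo}
Fix $x\in X$, and let $f$ be any efficient rule such that $f(P)\,R_i\,x$ for all $P$ and $i$. For instance, select the alternative with the highest Borda score among those that everyone weakly prefers to $x$, and break ties by a fixed order. For $\emptyset\neq S\subsetneq N$ and $K=N\setminus S$,
\[
F^S(P_K)=\{x\}\cup\{y: y\,P_i\,x\text{ for all }i\in K\}.
\]
Indeed, no other alternative can be selected. The agents in $S$ obtain $x$ by ranking it first and, by efficiency, they obtain any listed $y$ by ranking $y$ first and $x$ second. Thus $F^S$ is the union of the constant $x$ and of the strategy-proof functions that select $y$ if all of $K$ prefer $y$ to $x$, and $x$ otherwise. By Remark~\ref{rem:union}, $f$ is strongly $1$-NOM. When everyone ranks $x$ first, $x$ wins with margin $n$.\footnote{It matters that $f$ looks beyond tops. The rule in Example~1 of \citet{ab} selects the common top if there is one, and $x$ otherwise. It is not $u$-NOM for any $u\leq n-2$: an agent who ranks $z$, $y$, $x$ in this order, and whose poll shows $y$ as the top of everyone else, improves her best case by voting for $y$.}
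\end{example}

In Example~\ref{ex:quo}, a challenger must defeat the status quo unanimously. More generally, each challenger could face its own referendum.

\begin{definition}
A \textbf{referendum system} for $x\in X$ is a family $\WW=\{\WW_y\}_{y\neq x}$ of committees. Its \textbf{margin} at $P$ is
\[
\nu(P)=\min_{y\neq x}\ \min_{T\in\WW_y}\ |T\setminus N_P(y,x)|.
\]
\end{definition}

In words, $\nu(P)$ is the least number of agents who must change their minds before some challenger is preferred to $x$ by one of its winning coalitions. Our main theorem says that instability and referenda are the only possibilities.

\begin{theorem}\label{thm:main}
If $f$ is $u$-NOM, then exactly one of the following holds.
\begin{enumerate}[(i)]
\item $\mu(P)\leq u+1$ for every profile $P$.
\item There are an alternative $x$ and a referendum system for $x$, all of whose winning coalitions have at least $u+2$ members, such that
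\[
f(P)=x\ \text{ and }\ \mu(P)=\nu(P)\qquad\text{whenever }\ \mu(P)>u\ \text{ or }\ \nu(P)>u.
\]
\end{enumerate}
Conversely, for every $x$ and every referendum system for $x$, there is a strongly $1$-NOM rule such that $\mu=\max\{\nu,1\}$ and $f(P)=x$ whenever $\nu(P)\geq1$. Hence, for $u\geq1$, every system allowed in (ii) occurs.
\end{theorem}

The proof uses two lemmas and a proposition. Given $f$ and $u$, let
\[
G(P)=\{f(Q):d(P,Q)\leq u\}.
\]
Note that $G(P)=\{x\}$ if and only if $f(P)=x$ and $\mu(P)>u$. The set $G(P)$ is not the option set of any agent, since no agent is unsure about her own report. It nevertheless inherits the incentives of all of them.

\begin{lemma}\label{lem:G}
If $f$ is $u$-NOM, then $G$ is immune.
\end{lemma}

\begin{proof}
Fix $i$ and $P_{-i}$, and let $H=\{f(Q):d(Q_{-i},P_{-i})\leq u-1\}$. Separating the profiles with $Q_i=P_i$ from the others, we get
\[
G(P_i,P_{-i})=O(P_i,I^u(P_{-i}))\cup H.
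\]
The first term is a truthful map of $P_i$. The second does not depend on $P_i$, and is empty if $u=0$. Remark~\ref{rem:union} gives the result.
\end{proof}

The next lemma collects monotonicity properties familiar from proofs of the Duggan--Schwartz theorem \citep[see][]{taylor}. When several agents change their preferences, we apply it to one agent at a time.

\begin{lemma}\label{lem:moves}
Let $F$ be immune, and let $P$ and $P'$ differ only in the preference of agent $i$.
\begin{enumerate}[(a)]
\item If $y\in F(P)$ and $t(P_i')=y$, then $y\in F(P')$.
\item If $F(P)\subseteq Y$ and $P_i'$ ranks all of $Y$ above all of $X\setminus Y$, then $F(P')\subseteq Y$.
\item If $F(P)=\{x\}$ and every alternative below $x$ in $P_i$ is below $x$ in $P_i'$, then $F(P')=\{x\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are the best-case and the worst-case condition at $P'$. For (c), suppose that $z\in F(P')$ and $z\neq x$. If $x\,P_i'\,z$, the worst-case condition fails at $P'$. If $z\,P_i'\,x$, then $z\,P_i\,x$, and the best-case condition fails at $P$.
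\end{proof}

\begin{proposition}\label{prop:two}
Let $F$ be an immune correspondence on $\PP^K$ such that every alternative belongs to some value of $F$. If $\{a\}$ and $\{b\}$ are two distinct values of $F$, then there is an agent $j\in K$ such that, for every $P$,
\[
F(P)=\{a\}\ \Longrightarrow\ a\,P_j\,b,
\qquad\qquad
F(P)=\{b\}\ \Longrightarrow\ b\,P_j\,a.
\]
\end{proposition}

\begin{proof}
Fix $c\notin\{a,b\}$ and an order of $X\setminus\{a,b,c\}$. Write $abc$ for the preference that begins with $a,b,c$ and continues with the fixed order, and similarly for the other five arrangements. Call a profile \emph{restricted} if it uses only these six preferences. By Lemma~\ref{lem:moves}(c), the value of $F$ is $\{a\}$ when everyone reports $abc$, and $\{b\}$ when everyone reports $bac$. By Lemma~\ref{lem:moves}(b), $F(P)\subseteq\{a,b,c\}$ at every restricted profile. Therefore, if $P$ and $P'$ are restricted and differ only for agent $i$, and $y\in\{a,b,c\}$, Lemma~\ref{lem:moves} gives:
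\begin{enumerate}
\item[$(\alpha)$] if $y\in F(P)$ and $y$ is first in $P_i'$, then $y\in F(P')$;
\item[$(\beta)$] if $y\notin F(P)$ and $y$ is third in $P_i'$, then $y\notin F(P')$.
\end{enumerate}

Say that $Z\subseteq K$ \emph{blocks} if $c\notin F(P)$ at a restricted profile where the members of $Z$ rank $c$ third and all other agents rank $c$ first. By $(\alpha)$ and $(\beta)$, it does not matter which such profile is used. The set $K$ blocks. The empty set does not, by Lemma~\ref{lem:moves}(a), since $c$ belongs to some value of $F$. Let $Z$ be a blocking set that is minimal under inclusion, and let $j\in Z$. This choice is symmetric in $a$ and $b$, so it suffices to prove the first implication.

Suppose that $F(P)=\{a\}$ at some profile with $b\,P_j\,a$. Consider the following restricted profiles.
\[
\begin{array}{c|ccc}
 & j & Z\setminus\{j\} & K\setminus Z\\ \hline
P^0 & bac & abc & abc\\
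P^1 & bca & abc & cab\\
P^2 & cba & abc & cab\\
P^3 & bca & bac & cba\\
P^4 & bac & bac & cba
\end{array}
\]
By Lemma~\ref{lem:moves}(c), $F(P^0)=\{a\}$. We make four observations.
\begin{enumerate}[1.]
\item \textbf{$b\notin F(P^1)$.} Starting at $P^0$, let $j$ switch to $bca$. This does not add $b$, for otherwise $(\alpha)$ applied to the reverse switch would give $b\in F(P^0)$. Now let the agents in $K\setminus Z$ switch to $cab$, and apply $(\beta)$.
\item \textbf{$c\in F(P^1)$.} Since $Z\setminus\{j\}$ does not block, $c\in F(P^2)$. By the best-case condition for $j$ at $P^1$, the set $F(P^1)$ contains $b$ or $c$, and it does not contain $b$.
\item \textbf{$c\in F(P^3)$.} Starting at $P^1$, let the agents in $Z\setminus\{j\}$ switch to $bac$. None of these switches removes $c$, by $(\beta)$ applied to the reverse switch. Now let the agents in $K\setminus Z$ switch to $cba$, and apply $(\alpha)$.
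\item \textbf{$F(P^4)=\{b\}$.} Since $Z$ blocks, $c\notin F(P^4)$. Moreover, $P^4$ arises from the profile where everyone reports $bac$ by switches to $cba$, so $a\notin F(P^4)$ by $(\beta)$.
\end{enumerate}
At $P^3$, agent $j$ has top $b$ and faces the possible outcome $c$. By reporting $bac$ she obtains $\{b\}$. This violates the worst-case condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two cases are exclusive: under (ii), $\mu=\nu\geq u+2$ when everyone ranks $x$ first. Let $f$ be $u$-NOM and suppose that (i) fails. Choose $P^*$ with $\mu(P^*)\geq u+2$, and let $x=f(P^*)$. The correspondence $G$ is immune by Lemma~\ref{lem:G}, and every alternative belongs to one of its values because $f$ is onto.

\medskip\noindent\textbf{Step 1: $\{x\}$ is the only singleton value of $G$.}
Since $\mu(P^*)\geq u+2$, we have $G(P_j,P^*_{-j})=\{x\}$ for every agent $j$ and every $P_j$. If $\{b\}$ were another value, taking $t(P_j)=b$ would contradict Proposition~\ref{prop:two}.

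\medskip
For $y\neq x$, let $\WW_y$ be the family of all $T\subseteq N$ for which there is a profile $Q$ with $f(Q)=y$ and $t(Q_i)=x$ for every $i\notin T$. This family contains $N$ and is closed under taking supersets. Define $\nu$ from these families.

\medskip\noindent\textbf{Step 2: $G(P)\neq\{x\}$ if and only if $\nu(P)\leq u$.}
Suppose that $\nu(P)\leq u$. Choose $y$ and $T\in\WW_y$ with $|T\setminus N_P(y,x)|\leq u$, and a profile $Q$ as in the definition of $\WW_y$. Obtain $Q'$ from $Q$ by giving the agents in $T\setminus N_P(y,x)$ a preference with top $x$. Then $d(Q,Q')\leq u$, so $y\in G(Q')$. Obtain $Q''$ from $Q'$ by giving the agents in $T\cap N_P(y,x)$ a preference with $y$ first and $x$ second. By Lemma~\ref{lem:moves}(a), $y\in G(Q'')$. For each agent, every alternative below $x$ at $P$ is below $x$ at $Q''$. By Lemma~\ref{lem:moves}(c), $G(P)\neq\{x\}$.

Now suppose that $G(P)\neq\{x\}$. Raise $x$ in the agents' preferences, one position at a time, for as long as this can be done without making the value of $G$ equal to $\{x\}$. Let $\bar P$ be the final profile, let $y\in G(\bar P)\setminus\{x\}$, and let $T_0$ be the set of agents whose top at $\bar P$ is not $x$. Each $i\in T_0$ can obtain $\{x\}$ by raising $x$ once more. The worst-case condition then gives $y\,\bar P_i\,x$, and hence $y\,P_i\,x$. Choose $Q$ with $f(Q)=y$ and $d(\bar P,Q)\leq u$. The coalition $T=T_0\cup\{i:Q_i\neq\bar P_i\}$ belongs to $\WW_y$, and $|T\setminus N_P(y,x)|\leq u$. Thus $\nu(P)\leq u$.

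\medskip\noindent\textbf{Step 3: the margins agree.}
Let $\mathcal A=\{Q:f(Q)\neq x\}$ and $\mathcal B=\{Q:\nu(Q)=0\}$. A change in one preference changes $\nu$ by at most one, and $\mathcal B$ can be reached from $P$ by letting $\nu(P)$ suitable agents rank $x$ last. Hence $\nu(P)=d(P,\mathcal B)$. Step~2 says that $d(P,\mathcal A)\leq u$ if and only if $d(P,\mathcal B)\leq u$. For $r\geq u$, a profile is within distance $r$ of a set exactly when it is within distance $r-u$ of a profile that is within distance $u$ of that set. It follows that $d(P,\mathcal A)=\nu(P)$ whenever one of these two numbers exceeds $u$.

If $\mu(P)>u$ or $\nu(P)>u$, then $G(P)=\{x\}$, by Step~1 or Step~2 respectively. So $f(P)=x$ and $\mu(P)=d(P,\mathcal A)=\nu(P)$. Finally, every $T\in\WW_y$ satisfies $|T|\geq\nu(P^*)=\mu(P^*)\geq u+2$. In particular each $\WW_y$ is a committee, and (ii) holds.

\medskip\noindent\textbf{Step 4: the converse.}
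Let $\WW$ be a referendum system for $x$. For $y\neq x$, let $g_y(P)=y$ if $N_P(y,x)\in\WW_y$, and $g_y(P)=x$ otherwise. Each $g_y$ is strategy-proof. Identify $X\setminus\{x\}$ with the integers modulo $m-1$, and define the \emph{challenger} and the rule by
\[
h(P)=\sum_{i\in N}B(P_i,X\setminus\{x\}),\qquad f(P)=g_{h(P)}(P).
\]
Any one agent can choose the challenger at will, and can do so while ranking $x$ first or while ranking $x$ last. Hence $f$ is onto and, for every agent $s$,
\[
F^{\{s\}}(P_{-s})=\{g_y(P_{-s},Q_s):y\neq x,\ Q_s\in\PP\}.
\]
This is a union of strategy-proof functions, so $f$ is strongly $1$-NOM.

If $\nu(P)\geq1$, then $f(P)=x$, and fewer than $\nu(P)$ agents cannot change this. Suitable $\nu(P)$ agents can, by ranking $x$ last and choosing the right challenger. So $\mu(P)=\nu(P)$. If $\nu(P)=0$ and $f(P)=x$, one agent alters the outcome by ranking $x$ last and choosing a challenger that wins its referendum. If $f(P)\neq x$, one agent alters the outcome by choosing another challenger. In both cases $\mu(P)=1$.
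\end{proof}

The following consequence is the form in which the impossibility is easiest to apply.

\begin{corollary}\label{cor:two}
A rule under which one alternative can win with margin at least $u+2$, and another with margin at least $u+1$, is not $u$-NOM. In particular, under a neutral $u$-NOM rule every election can be overturned by $u+1$ agents.
\end{corollary}

The next example shows that $u+2$ cannot be replaced by $u+1$ in the corollary, nor $u+1$ by $u$ in Theorem~\ref{thm:main}(i).

\begin{example}
Let $u\geq1$ and $n=2u+1$, and fix two alternatives $a$ and $b$. If some alternatives are preferred to both $a$ and $b$ by all agents, select the first of them in a fixed order. Otherwise select the majority winner between $a$ and $b$. Each of $a$ and $b$ wins with margin $u+1$ when everyone ranks it first. For $|S|=u$ and $K=N\setminus S$,
\[
F^S(P_K)=\{B(P_i,\{a,b\}):i\in K\}\cup\{c: c\,P_i\,a\text{ and }c\,P_i\,b\text{ for all }i\in K\}.
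\]
As a function of one preference $P_i$, this is a union of constant maps and of maps of the forms $P_i\mapsto\{B(P_i,\{a,b\})\}$ and $P_i\mapsto\{B(P_i,\{a,b,c\})\}$. So the rule is strongly $u$-NOM.
\end{example}

\section{Applications}\label{sec:applications}

In Subsection~\ref{sub:large} we exclude instability by means of standard axioms, and Theorem~\ref{thm:main} becomes a characterization of the rules in Example~\ref{ex:quo}. In Subsections~\ref{sub:majority} and~\ref{sub:tops} we find how much information agents need in order to manipulate majority rules and tops-only rules.

\subsection{Large electorates}\label{sub:large}

A \emph{procedure} $\varphi=(\varphi_n)_{n\geq2}$ consists of an anonymous rule for each number of agents. We require it to be \emph{homogeneous}: replicating all agents the same number of times does not change the outcome. We may therefore regard $\varphi$ as a function of the vector of ballot counts, and extend it to all nonzero vectors in $\mathbb{Q}_{\geq0}^{\PP}$ so that it is invariant under rescaling. A procedure is efficient if each $\varphi_n$ is.

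A \emph{cell} for $x$ is a nonempty open subset of $\mathbb{R}_{>0}^{\PP}$ at whose rational points $\varphi$ selects $x$. The procedure is \emph{regular} if every nonempty open subset of $\mathbb{R}_{>0}^{\PP}$ contains a cell for some alternative. Thus regularity asks only that elections with a locally constant outcome be dense.

\begin{theorem}\label{thm:large}
For an efficient and regular procedure $\varphi$, the following are equivalent.
\begin{enumerate}[(i)]
\item There is an alternative $x$ such that $\varphi_n(P)\,R_i\,x$ for all $n$, $P$ and $i$.
\item $\varphi_n$ is strongly $1$-NOM for every $n$.
\item For every $\varepsilon\in(0,1)$, $\varphi_n$ is $\lfloor\varepsilon n\rfloor$-NOM for all sufficiently large $n$.
\end{enumerate}
\end{theorem}

So either doubt about one ballot protects the procedure, or doubt about some fixed positive fraction of the ballots fails to protect it for infinitely many $n$. Before the proof, we show that regularity is widely satisfied. A procedure satisfies \emph{participation} if an agent who joins the electorate never makes the outcome worse for herself \citep{moulin88}. It is \emph{consistent} if an alternative selected by two disjoint electorates is also selected by their union \citep{young}.

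\begin{lemma}\label{lem:regular}
A procedure is regular if it satisfies participation, or if it is consistent, or if it depends only on the signs of finitely many linear functions of the ballot counts.
\end{lemma}

The last condition describes the generalized scoring rules of \citet{xia}. It holds for scoring rules, Copeland, maximin and instant runoff when ties are broken by a fixed order. It also holds for the Borda-based rule of Example~\ref{ex:quo}.

\begin{proof}
In the last case, the signs are locally constant outside finitely many hyperplanes. In the first two cases, we claim that for every positive rational vector $w$, every coordinate vector $e$ and all rationals $0<s<s'$,
\begin{equation}\label{eq:between}
\varphi(w)=\varphi(w+s'e)=x\quad\Longrightarrow\quad\varphi(w+se)=x.
\end{equation}
Under participation, rescale to integers and add the identical agents one by one. The outcome improves weakly for them at each step and ends where it began, so it never changes. Under consistency, rescale the identity $w+se=(1-s/s')w+(s/s')(w+s'e)$ so that both summands are electorates.

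Let $M=m!$. A nonempty open subset of $\mathbb{R}_{>0}^{\PP}$ contains a product $J_1\times\cdots\times J_M$ of open intervals. Choose finite sets of rationals $A_k\subseteq J_k$ with $|A_1|>m$ and $|A_k|>m^{|A_1|\cdots|A_{k-1}|}$ for $k\geq2$. By the pigeonhole principle, two values of the last coordinate in $A_M$ induce the same function on $A_1\times\cdots\times A_{M-1}$. Repeating the argument with that function, we find $a_k<b_k$ in each $A_k$ such that $\varphi$ is constant on $\prod_k\{a_k,b_k\}$. Applying \eqref{eq:between} to one coordinate at a time, $\varphi$ is constant on the rational points of $\prod_k[a_k,b_k]$. The interior of this box is a cell.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Example~\ref{ex:quo} shows that (i) implies (ii), and Remark~\ref{rem:union} shows that (ii) implies (iii). Assume (iii).

Let $U$ be a cell for $x$. The cone of positive multiples of points of $U$ is again a cell for $x$. It contains a ball around some point $v$ whose coordinates sum to one. Changing $r$ of $n$ ballots moves the vector of ballot frequencies by at most $2r/n$ in the $\ell_1$ norm. By rounding $nv$ to integers, we find $\delta>0$ with the following property:
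\begin{enumerate}
\item[$(*)$] for all large $n$, there is an $n$-agent profile with ballot counts in the cone at which $x$ wins with margin at least $\delta n$.
\end{enumerate}
If two different alternatives had cells, $(*)$ and Corollary~\ref{cor:two} would contradict (iii) for small $\varepsilon$. By regularity, there is therefore an alternative $x$ such that every nonempty open set contains a cell for $x$. We prove (i) for this $x$.

Suppose, on the contrary, that at some profile $P^0$ with $n_0$ agents the outcome is $y$ and some agent $i$ prefers $x$ to $y$. Put $\eta=1/(3n_0)$. Choose a cell for $x$ in which the fraction of ballots ranking $x$ last exceeds $1-\eta$. Let $\delta$ be given by $(*)$, let $0<\varepsilon<\min\{\delta,1\}$, and let $n=rn_0$ and $u=\lfloor\varepsilon n\rfloor$. For large $r\geq2$, the rule $\varphi_n$ is $u$-NOM, and $x$ wins with margin at least $u+2$ at a profile $P^*$ where more than $(1-\eta)n$ agents rank $x$ last. Hence Theorem~\ref{thm:main}(ii) holds with status quo $x$.

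By anonymity, $\mu>u$, and therefore $\nu>u$, at every permutation of $P^*$. For any coalition $L$ with $|L|\leq(1-\eta)n$, there is such a permutation at which all members of $L$ rank $x$ last. So $|T\setminus L|>u$ for every winning coalition $T$ of every challenger. Consequently $\nu(Q)>u$, and thus $G(Q)=\{x\}$, at every profile $Q$ such that
\begin{equation}\label{eq:support}
|N_Q(z,x)|\leq(1-\eta)n\qquad\text{for all }z\neq x.
\end{equation}

Now take $r$ copies of $P^0$. The outcome is $y$. Leave $\lfloor r/2\rfloor$ copies of agent $i$ unchanged, and give all other agents a preference with $y$ first and $x$ second. Call the resulting profile $Q$. By Lemmas~\ref{lem:G} and~\ref{lem:moves}(a), $y\in G(Q)$. However,
\[
|N_Q(y,x)|=n-\lfloor r/2\rfloor\leq n-r/3=(1-\eta)n,
\]
and $|N_Q(z,x)|\leq\lfloor r/2\rfloor\leq(1-\eta)n$ for $z\notin\{x,y\}$. So $Q$ satisfies \eqref{eq:support} and $G(Q)=\{x\}$, a contradiction.
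\end{proof}

\subsection{The majority criterion}\label{sub:majority}

A rule satisfies the \emph{majority criterion} if it selects any alternative that is the top of more than $n/2$ agents. Plurality, instant runoff and all Condorcet extensions do. They all become obviously manipulable at the same level of information, up to one ballot.

\begin{theorem}\label{thm:majority}
Let $n\geq3$ and $n\neq4$, and let $f$ satisfy the majority criterion. If $u>n/2$, then $f$ is strongly $u$-NOM. If $u<n/2$, then $f$ is not $u$-NOM.
\end{theorem}

\begin{proof}
If $|S|>n/2$, then $F^S$ is constantly $X$, which proves the first statement. For the second, by Remark~\ref{rem:union} it suffices to consider $u=\lceil n/2\rceil-1$. Suppose that $f$ is $u$-NOM, so that $G$ is immune. The assumption on $n$ gives $3u\geq n$, so we can split $N$ into groups $N_1,N_2,N_3$ of size at most $u$. In the notation of the proof of Proposition~\ref{prop:two}, let $P$ assign them the preferences $abc$, $bca$ and $cab$.

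Since $n-u>n/2$, the value of $G$ is $\{a\}$ when everyone reports $abc$. Let the agents in $N_3$ switch to $cab$. By Lemma~\ref{lem:moves}(b), the value of $G$ stays within $\{a,c\}$. The resulting profile differs from $P$ only on $N_2$, so $f(P)\in\{a,c\}$. By cyclic symmetry, $f(P)\in\{b,a\}$ and $f(P)\in\{c,b\}$. This is impossible.
\end{proof}

For odd $n$ the theorem settles every value of $u$. For even $n$, the rule constructed in the proof of Theorem~\ref{thm:dictator} shows that the majority criterion is compatible with strong $u$-NOM at $u=n/2$.

\subsection{Tops-only rules}\label{sub:tops}

For a tops-only rule, we say that an agent \emph{votes for} the top of her report. We first describe all the tops-only rules that resist agents who see all but $u$ of the other votes.

\begin{theorem}\label{thm:tops}
A tops-only rule is strongly $u$-NOM if and only if, for every $S$ with $|S|=u$ and $K=N\setminus S$, one of the following holds.
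\begin{enumerate}[(i)]
\item There are $C\subseteq X$ and $D\subseteq K$ such that $F^S(P_K)=C\cup\{t(P_i):i\in D\}$ for every $P_K$.
\item There are $y\in X$ and a committee on $K$ such that $F^S(P_K)=X$ if the agents in $K$ who vote for $y$ form a winning coalition, and $F^S(P_K)=X\setminus\{y\}$ otherwise.
\end{enumerate}
\end{theorem}

When $u=n-1$ and $K=\{i\}$, both cases say that the option set of $P_i$ has the form $C\cup\{t(P_i)\}$. This is the condition of \citet{ab} that every veto be strong.

\begin{proof}
$(\Longleftarrow)$ In both cases, $F^S$ as a function of one preference $P_i$ is either constant or of the form $C'\cup\{t(P_i)\}$. It is therefore immune.

$(\Longrightarrow)$ Write $F=F^S$. Suppose that $y\in F(P_K)$ and that agent $i\in K$ does not vote for $y$. By tops-onlyness we may assume that she ranks $y$ last. By the worst-case condition, no change in her report removes $y$. It follows that there is a family $\mathcal V_y$ of subsets of $K$, closed under taking supersets, such that $y\in F(P_K)$ if and only if the set of agents in $K$ voting for $y$ belongs to $\mathcal V_y$. Since $f$ is onto, $K\in\mathcal V_y$. Let $C=\{y:\emptyset\in\mathcal V_y\}$. If $C=X$, then (i) holds. If $X\setminus C$ has one element, then (ii) holds. Assume that it has at least two.

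Let $y\notin C$, let $T$ be a minimal member of $\mathcal V_y$, and let $i\in T$. Given $z\neq y$, choose $w\notin\{y,z\}$. Let the agents in $T\setminus\{i\}$ vote for $y$, let those in $K\setminus T$ vote for $w$, and let $i$ rank $z$ first and $y$ second. Then $y$ is not in the value of $F$, but it would be if $i$ voted for $y$. By the best-case condition, $z$ is in the value of $F$. Hence $\{i\}\in\mathcal V_z$ for every $z\neq y$.

Now choose $z\notin C$ with $z\neq y$. Then $\{i\}$ is a minimal member of $\mathcal V_z$, and the same argument gives $\{i\}\in\mathcal V_y$. So $T=\{i\}$, and (i) holds with $D=\{i:\{i\}\in\mathcal V_z\text{ for all }z\in X\}$.
\end{proof}

A tops-only rule is \emph{monotone} if the outcome does not change when an agent switches her vote to it. Plurality with a fixed tie-breaking order, generalized median voter schemes \citep{moulin80} and voting by committees \citep{bsz} are monotone. For such rules, the conclusion of the Gibbard--Satterthwaite theorem holds as soon as an agent may see half of the other votes.

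\begin{theorem}\label{thm:dictator}
Let $n\geq3$. There is a non-dictatorial, monotone and tops-only rule that is strongly $u$-NOM if and only if $u\geq n/2$.
\end{theorem}

\begin{proof}
$(\Longleftarrow)$ Select the top of a strict majority if there is one, and the top of agent~$1$ otherwise. This rule is tops-only, monotone and non-dictatorial. If $|S|>n/2$, or if $|S|=n/2$ and $1\in S$, then $F^S$ is constantly $X$. If $|S|=n/2$ and $1\notin S$, then $F^S(P_K)=\{t(P_i):i\in K\}$. Theorem~\ref{thm:tops} applies.

$(\Longrightarrow)$ Let $n\geq2u+1$, and let $f$ be monotone, tops-only and strongly $u$-NOM. We show that $f$ is dictatorial. A coalition \emph{forces} $y$ if the outcome is $y$ whenever all its members vote for $y$. It is \emph{selective} if the outcome is always the top of one of its members. A selective coalition forces every alternative.

By monotonicity, if $y\in F^S(P_K)$, then $y$ is selected when $K$ reports $P_K$ and all of $S$ vote for $y$. Take any $S$ with $|S|=u$. In case (i) of Theorem~\ref{thm:tops}, $S\cup\{j\}$ forces every alternative for each $j\in D$; and if $D=\emptyset$, then $C=X$ and $S$ itself does. In case (ii), $S$ forces all alternatives but one. So some coalition with at most $u+1$ members forces two different alternatives.

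Let $T$ be any such coalition, forcing $a$ and $b$. Since $n\geq2u+1$, there is a set $S$ of $u$ agents disjoint from $T$. Then $\{a\}$ and $\{b\}$ are values of $F^S$. Hence case (i) of Theorem~\ref{thm:tops} holds with $C=\emptyset$. Letting $T$ vote for $a$ and everyone else for $b$ shows that $D\subseteq T$. Thus $D$ is selective, and so is $T$. We have proved that every coalition with at most $u+1$ members that forces two alternatives is selective.

Now let $T$ be a selective coalition of minimum size, so that $|T|\leq u+1$, and take $S$ and $D$ as in the last paragraph. By minimality, $D=T$. For each $j\in T$, the coalition $S\cup\{j\}$ has $u+1$ members and forces every alternative, so it is selective. Suppose that $T$ contains two agents $j$ and $k$, and let $a,b,c$ be distinct. Let $j$ vote for $a$, let the rest of $T$ vote for $b$, and let all other agents vote for $c$. Since $T$, $S\cup\{j\}$ and $S\cup\{k\}$ are selective, the outcome lies in $\{a,b\}\cap\{a,c\}\cap\{b,c\}=\emptyset$. Therefore $T$ has a single member, who is a dictator.
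\end{proof}

\section{Final Remarks}\label{sec:final}

Table~\ref{tab:summary} lists the results. The parameter $u$ counts the ballots about which an agent may be wrong.

\begin{table}[ht]
\centering\small
\begin{tabular}{p{3.5cm}p{8.6cm}c}
\toprule
Class & Result & Theorem\\
\midrule
All rules & $u$-NOM implies that all margins are at most $u+1$, or that margins above $u$ are those of referenda against a status quo & \ref{thm:main}\\
Efficient and regular procedures & Resistant to every positive error rate in large electorates if and only if nobody is ever worse off than at a fixed status quo & \ref{thm:large}\\
Majority criterion ($n\geq3$, $n\neq4$) & Strongly $u$-NOM if $u>n/2$; not $u$-NOM if $u<n/2$ & \ref{thm:majority}\\
Tops-only & Characterization of strong $u$-NOM for every $u$ & \ref{thm:tops}\\
Monotone and tops-only ($n\geq3$) & Strong $u$-NOM implies dictatorship if and only if $u<n/2$ & \ref{thm:dictator}\\
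\bottomrule
\end{tabular}
\caption{Obvious manipulations by informed agents.}\label{tab:summary}
\end{table}

We add three comments. First, the argument does not depend on counting errors. Suppose that agents know that the set of wrong entries belongs to a given family of coalitions closed under taking subsets. Let $G(P)$ consist of the outcomes at profiles that differ from $P$ only on a member of this family. The proof of Lemma~\ref{lem:G} shows that $G$ is immune if no agent has an obvious manipulation, so Proposition~\ref{prop:two} applies. It also applies to $F^{N\setminus K}$ when just one group $K$ is informed, with its members seeing each other's reports and nothing else.

Second, at $u=0$ the argument gives back the Gibbard--Satterthwaite theorem. For a strategy-proof rule, Proposition~\ref{prop:two} assigns to each pair of alternatives an agent whose less preferred member of the pair is never selected. If the three pairs in a triple were not all assigned the same agent, these agents could exclude the whole triple at a profile where everyone ranks it on top. This contradicts Lemma~\ref{lem:moves}(b). So one agent serves for all pairs, and she is a dictator.

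Finally, the results have limits. We do not classify the rules in case (i) of Theorem~\ref{thm:main}, which range from dictatorships to Example~\ref{ex:sum}. In case (ii), the theorem determines the outcome only at elections with margin above $u$. Theorem~\ref{thm:dictator} needs the strong notion, since plurality among three fixed agents is $2$-NOM for every $n\geq3$. For Borda's rule, Theorem~\ref{thm:large} shows that some positive error rate leaves room for obvious manipulations, but we have not determined the largest such rate.

\end{document}
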